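\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\1{{\mathbf 1}}
\def\d{\partial}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[A truncated energy for damped NLS]{A truncated energy for
Schr\"odinger equations with nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Antonelli, Carles and Sparber on
Schr\"odinger equations with nonlinear damping: solutions are global,
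they lose all their mass in a harmonic trap, and they may scatter when
the trap is removed. The main tool is the Hamiltonian with its
nonlinearity frozen above a fixed density. Its monotonicity and its
coercivity follow from pointwise inequalities. We also show that the
decay exponent of the mass cannot be improved in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $a>0$ and $\l\in\R$. This note concerns the Cauchy problem
\begin{equation}\label{eq:nls}
\left\{
\begin{aligned}
i\d_t u+\tfrac12\Delta u&=V(x)u+\l|u|^{2\si_1}u-ia|u|^{2\si_2}u,
\quad t\ge0,\ x\in\R^d,\\
u(0)&=u_0,
\end{aligned}
\right.
\end{equation}
for data of any size in the space $\Sigma$ defined by the norm
\[
\|\varphi\|_\Sigma=\|\varphi\|_{L^2}
+\sum_{j=1}^d\big(\|\d_j\varphi\|_{L^2}+\|x_j\varphi\|_{L^2}\big).
\]
Throughout, the powers and the potential satisfy
\[
0<\si_1,\si_2<\frac{2}{(d-2)_+},\qquad
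V(x)=\frac12\sum_{j=1}^d\om_j^2x_j^2,\quad \om_j\ge0 .
\]
The last term in \eqref{eq:nls} removes mass at a rate which grows with
the density $\rho=|u|^2$. It accounts for multi-photon absorption in
optics, and for inelastic collisions in Bose--Einstein condensates. The
basic questions are whether it arrests the collapse that may occur for
$\l<0$, and whether it eventually absorbs all the mass.

Antonelli and Sparber \cite{AS} treated the cubic equation in dimension
$d\le3$, and Darwich \cite{Da} the case $\si_1=2/d$, $V=0$. The general
result is due to Antonelli, Carles and Sparber \cite[Theorem~1.1]{ACS}.
Their proof of global existence divides into three arguments. The first
adds a small multiple of $\int\rho^{\si_2+1}$ to the Hamiltonian and,
for $\l<0$, uses two interpolation estimates and a space-time bound. The
second uses the linear energy, for equal powers. The third is the $L^2$
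Cauchy theory. More recently, Kita, Miyazaki and Sato \cite{KMS}
obtained a uniform $H^1$ bound for $V=0$ and $\si_1=\si_2<2/d$ by adding
a multiple of the mass to the Hamiltonian, with a bootstrap and a scaling
argument. Lafontaine and Shakarov \cite{LS} also add the mass to the
energy, in a problem with variable damping. On the other hand, Antonelli
and Shakarov \cite{AnSh} showed that blow-up can occur for equal, slightly
mass-supercritical powers when $a$ is small.

We reprove the theorem of \cite{ACS} with the following simplifications.
\begin{itemize}
\item One functional replaces both energies of \cite{ACS}. We change
$\l\rho^{\si_1}$ into $\l\min(\rho,R)^{\si_1}$ in the Hamiltonian, and
add a multiple of the mass. Below the density $R$, the only indefinite
term in the time derivative cancels exactly. Above $R$, the damping
dominates it pointwise. No interpolation and no space-time bound is
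needed (Proposition~\ref{prop:trunc}).
\item One fixed point argument gives both the local solutions and the
scattering solutions. The resulting blow-up criterion makes the virial
estimate and the $L^2$ Cauchy theory unnecessary.
\item The remaining cases follow from the same energy identity and
Gronwall's lemma (Proposition~\ref{prop:gronwall}). This also gives the
bound, uniform in time, on which the decay estimate rests. For $\l<0$
with $\si_2\le\si_1<2/d$ or $\si_1=\si_2=2/d$, that bound is asserted in
\cite{ACS}, but the argument given there yields only global existence.
\end{itemize}
We have not found the truncation in the literature. The final step, from
the uniform bound to the decay, is taken from \cite{ACS}. All our
references to that paper are to its arXiv version of March 2013.

\begin{theorem}\label{theo:main}
Let $d\ge1$, and assume one of the following:
\begin{enumerate}
\item $\l\ge0$;
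\item $\l<0$, and
\begin{enumerate}
\item $\si_1<2/d$, or
\item $\si_1<\si_2$, or
\item $\si_1=\si_2=2/d$, or
\item $\si_1=\si_2=:\si$ and $a\ge\si|\l|/\sqrt{2\si+1}$.
\end{enumerate}
\end{enumerate}
Then for every $u_0\in\Sigma$, \eqref{eq:nls} has a unique solution
$u\in C(\R_+;\Sigma)$, and $u$ is bounded in $H^1$. If all the $\om_j$
are positive, then $u$ is bounded in $\Sigma$ and
\begin{equation}\label{eq:decay}
\|u(t)\|_{L^2}^2=\mathcal O\Big(t^{-\frac{2}{(d+2)\si_2}}\Big)
\quad\text{as }t\to+\infty.
\end{equation}
If $V=0$ and $\si_1,\si_2\ge2/d$, there are $u_0\in\Sigma$ and
$u_+\in\Sigma\setminus\{0\}$, the latter as large as we wish, such that
$\|u(t)-e^{i\frac t2\Delta}u_+\|_{H^1}\to0$ as $t\to+\infty$.
\end{theorem}

\begin{remark}[Comparison with the statement in \cite{ACS}]
Case (2d) contains the corresponding case of \cite{ACS}, since
$\si/\sqrt{2\si+1}<\min(\si,\sqrt\si)$. The constant is not new: it comes
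from an inequality of Liskevich and Perelmuter \cite{LP}, and it is the
strong dissipative condition of Kita and Shimomura \cite{KS}.

In \cite[Theorem~1.1]{ACS}, the left-hand side of \eqref{eq:decay} is
printed without the square. The estimate derived there, in
Proposition~4.2, has the square. It cannot be removed: we show in the
appendix that the version without it is false in every dimension.

Finally, $\si_1,\si_2\ge2/d$ is the range in which \cite{ACS} proves that
solutions may scatter. Some restriction is necessary
(Remark~\ref{rem:long}), and our proof covers a larger range.
\end{remark}

Section~\ref{sec:cauchy} contains the local theory and the energy
identity. The uniform bounds are proved in Section~\ref{sec:global}, and
decay and scattering in Section~\ref{sec:large}. The appendix, on the
optimality of \eqref{eq:decay}, is not used in the proof of the theorem.

\section{Basic facts on the Cauchy problem}\label{sec:cauchy}

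Set $H=-\frac12\Delta+V$, $U(t)=e^{-itH}$, and
\[
f=\l\rho^{\si_1},\qquad g=a\rho^{\si_2},\qquad N(u)=(f-ig)u,
\]
so that the equation is $i\d_tu=Hu+N(u)$. By Sobolev embedding, $H$ and
$N$ are continuous from $\Sigma$ to its dual $\Sigma^*$. Hence a solution
in $C(I;\Sigma)$ belongs to $C^1(I;\Sigma^*)$, and the equation is
equivalent to Duhamel's formula.

\subsection{Local theory}

The tools of this subsection are classical; see \cite{Kato,Caz,Ca}. For
$\ell=1,2$, let
\[
r_\ell=2\si_\ell+2,\qquad q_\ell=\frac{4\si_\ell+4}{d\si_\ell}>2,\qquad
\theta_\ell=\frac{2\si_\ell q_\ell}{q_\ell-2},
\]
and, for a time interval $I$,
\[
S(I)=L^\infty(I;L^2)\cap\bigcap_{\ell}L^{q_\ell}(I;L^{r_\ell}),\qquad
S'(I)=\sum_\ell L^{q_\ell'}(I;L^{r_\ell'}).
\]

\begin{proposition}[Strichartz estimates, \cite{Caz,Ca}]\label{prop:str}
Let $|I|\le1$, or let $V=0$ and $I$ be arbitrary. Let $t_0$ be an
endpoint of $I$, possibly infinite. For $\varphi\in L^2$ and
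$F\in S'(I)$, the function
\[
w(t)=U(t)\varphi-i\int_{t_0}^tU(t-s)F(s)\,ds
\]
belongs to $C(I;L^2)$, and
$\|w\|_{S(I)}\le C_0(\|\varphi\|_{L^2}+\|F\|_{S'(I)})$, where $C_0\ge1$
does not depend on $I$.
\end{proposition}

As in Ozawa's work \cite{Oz}, we note that for $s,t\in I$,
\begin{equation}\label{eq:L2}
\|w(t)\|_{L^2}^2-\|w(s)\|_{L^2}^2=2\IM\int_s^t\!\!\int F\bar w .
\end{equation}
This is clear for $F\in C_c^\infty$. The general case follows by density
and Proposition~\ref{prop:str}.

We let $\Gamma$ range over the identity and the operators
\begin{align*}
A_j(t)&=U(t)\d_jU(-t)=\cos(\om_jt)\,\d_j+i\om_j\sin(\om_jt)\,x_j,\\
B_j(t)&=U(t)\,ix_jU(-t)=-\om_j^{-1}\sin(\om_jt)\,\d_j+i\cos(\om_jt)\,x_j,
\end{align*}
where $\om_j^{-1}\sin(\om_jt)$ means $t$ if $\om_j=0$. They commute with
$i\d_t-H$. Conversely, $\d_j$ and $ix_j$ are combinations of $A_j$ and
$B_j$ with coefficients continuous in $t$. Put
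\[
\|u\|_{X(I)}=\sum_\Gamma\|\Gamma u\|_{S(I)},\qquad
Z_I(u)=\sum_\ell\int_I\|u(t)\|_{L^{r_\ell}}^{\theta_\ell}dt .
\]
The real differential of $N$ satisfies $N'(z)(iz)=iN(z)$, so
$\Gamma N(u)=N'(u)\Gamma u$ for $\Gamma=A_j,B_j$. Thus
$|\Gamma N(u)|\le C\sum_\ell|u|^{2\si_\ell}|\Gamma u|$ for every
$\Gamma$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\big\||u|^{2\si_\ell}v\big\|_{L^{q_\ell'}(I;L^{r_\ell'})}
\le Z_I(u)^{1-2/q_\ell}\|v\|_{S(I)} .
\end{equation}
We can therefore fix $\delta>0$ such that $Z_I(u),Z_I(v)\le\delta$
implies
\begin{equation}\label{eq:half}
C_0\|\Gamma N(u)\|_{S'}\le\tfrac12\|\Gamma u\|_S,\qquad
C_0\|N(u)-N(v)\|_{S'}\le\tfrac12\|u-v\|_S .
\end{equation}

\begin{lemma}[Fixed point]\label{lem:fix}
Let $I$ and $t_0$ be as in Proposition~\ref{prop:str}, and let
$\varphi\in\Sigma$. Suppose that
$\|U(t)\psi\|_{L^{r_\ell}}\le m_\ell(t)\|\psi\|_\Sigma$ for all $t\in I$
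and $\psi\in\Sigma$, and that
\begin{equation}\label{eq:small}
\sum_\ell\int_I\big(2C_0\|\varphi\|_\Sigma\,m_\ell(t)\big)^{\theta_\ell}dt
\le\delta .
\end{equation}
Then there is $u\in C(I;\Sigma)\cap X(I)$, with $Z_I(u)\le\delta$, such
that
\[
u(t)=U(t)\varphi-i\int_{t_0}^tU(t-s)N(u(s))\,ds .
\]
\end{lemma}

\begin{proof}
The ball $\{\|u\|_{X(I)}\le2C_0\|\varphi\|_\Sigma\}$ is complete for the
distance of $S(I)$, by weak lower semicontinuity of the norms. Since
$\|U(-t)u(t)\|_\Sigma=\sum_\Gamma\|\Gamma u(t)\|_{L^2}$, condition
\eqref{eq:small} gives $Z_I(u)\le\delta$ on this ball. By
Proposition~\ref{prop:str} and \eqref{eq:half}, the right-hand side of the
equation is a contraction of the ball into itself. At the fixed point,
each $\Gamma u$ belongs to $C(I;L^2)$, so $u\in C(I;\Sigma)$.
\end{proof}

\begin{proposition}[Local existence and blow-up criterion]\label{prop:loc}
For $u_0\in\Sigma$, \eqref{eq:nls} has a unique maximal solution
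$u\in C([0,T^*);\Sigma)$. On every $I=[s,t]\subset[0,T^*)$ with
$|I|\le1$, we have $u\in X(I)$ and, for each $\Gamma$,
\begin{equation}\label{eq:growth}
\|\Gamma u(t)\|_{L^2}\le(2C_0)^{1+Z_I(u)/\delta}\|\Gamma u(s)\|_{L^2}.
\end{equation}
If $T^*<\infty$, then $Z_{[0,T^*)}(u)=\infty$.
\end{proposition}

\begin{proof}
By Sobolev embedding, we may take $m_\ell$ constant on $[0,1]$.
Lemma~\ref{lem:fix} then gives a solution on $[0,T]$, where $T$ depends
only on an upper bound for $\|u_0\|_\Sigma$. Any two solutions in
$C(I;\Sigma)$, with $I$ short enough, lie in $S(I)$ and satisfy
$Z_I\le\delta$. By \eqref{eq:half}, they coincide if they have the same
data. Restarting the construction yields the maximal solution, which is
locally in $X$.

On an interval $J=[s',t']\subset I$ with $Z_J(u)\le\delta$,
Proposition~\ref{prop:str} and \eqref{eq:half} give
$\|\Gamma u\|_{S(J)}\le2C_0\|\Gamma u(s')\|_{L^2}$. Cutting $I$ into at
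most $1+Z_I(u)/\delta$ such intervals proves \eqref{eq:growth}. If $T^*$
and $Z_{[0,T^*)}(u)$ were both finite, \eqref{eq:growth} would keep $u$
bounded in $\Sigma$, and $u$ could be continued beyond $T^*$.
\end{proof}

\subsection{Mass and energy identities}

For the maximal solution, write
\[
M(t)=\int\rho,\qquad P(t)=\int\rho^{\si_2+1},\qquad
K(t)=\int\Big(\frac12|\nabla u|^2+V\rho\Big).
\]
Identity \eqref{eq:L2} with $w=u$ gives
\begin{equation}\label{eq:mass}
\dot M=-2aP,\quad\text{hence}\quad M(t)\le M(0),\quad
\int_0^{T^*}P\,dt\le\frac{M(0)}{2a}.
\end{equation}
For $0\le R\le\infty$, define the \emph{truncated energy}
\[
E_R=K+\int F_R(\rho),\qquad F_R(\rho)=\int_0^\rho f_R(s)\,ds,\qquad
f_R(s)=\l\min(s,R)^{\si_1}.
\]
Thus $E_0$ is the linear energy and $E_\infty$ is the Hamiltonian. We
abbreviate $f_R(\rho)$ to $f_R$. Define real vectors $\xi,\eta$ by
$\bar u\nabla u=|u|(\xi+i\eta)$, with $\xi=\eta=0$ where $u=0$. Almost
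everywhere, $\xi=\nabla|u|$ and $|\nabla u|^2=|\xi|^2+|\eta|^2$.

\begin{lemma}[Energy identity]\label{lem:energy}
For $0\le R\le\infty$, the function $E_R$ is locally absolutely continuous
on $[0,T^*)$, and
\begin{equation}\label{eq:energy}
\dot E_R=-\int Q_R-2\int(V+f_R)g\rho,
\end{equation}
where
\[
Q_R=g\big((2\si_2+1)|\xi|^2+|\eta|^2\big)
+2\si_1f\,\1_{\{\rho>R\}}\,\xi\cdot\eta .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:holder}, $(|f|+g)(|\nabla u|^2+|xu|^2)$ is integrable in
$(t,x)$, locally in time. The pair $(A_j,\om_jB_j)$ is a rotation of
$(\d_j,i\om_jx_j)$, so
\begin{equation}\label{eq:K}
2K=\sum_j\big(\|A_ju\|_{L^2}^2+\om_j^2\|B_ju\|_{L^2}^2\big).
\end{equation}
Apply \eqref{eq:L2} to each term and undo the rotation. This gives
\[
\dot K=\IM\int\big(\nabla N(u)\cdot\nabla\bar u+2VN(u)\bar u\big).
\]
Since
\[
\nabla N(u)\cdot\nabla\bar u=(f-ig)|\nabla u|^2
+2(\si_1f-i\si_2g)\,\xi\cdot(\xi-i\eta),
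\]
we obtain \eqref{eq:energy} for $R=0$.

Let $0<R<\infty$. The map $G(z)=f_R(|z|^2)z$ is Lipschitz on $\C$. It is
therefore continuous on $L^2$ and bounded on bounded subsets of $\Sigma$.
For $h\ne0$,
\[
\frac1h\Big[\int F_R(\rho)\Big]_t^{t+h}
=2\RE\Big\langle\frac{u(t+h)-u(t)}h,
\int_0^1G\big((1-\tau)u(t)+\tau u(t+h)\big)d\tau\Big\rangle,
\]
where $\langle v,w\rangle=\int v\bar w$. As $h\to0$, the first factor
converges in $\Sigma^*$ and the second converges weakly in $\Sigma$. Hence
$\int F_R(\rho)$ is of class $C^1$, and
\[
\frac d{dt}\int F_R(\rho)=2\IM\langle Hu+N(u),G(u)\rangle
=\int\big(2\si_1f\,\1_{\{\rho\le R\}}\,\xi\cdot\eta-2f_Rg\rho\big).
\]
Adding this to $\dot K$ gives \eqref{eq:energy}. For $R=\infty$, let
$R\to\infty$ in the time-integrated identity. Use monotone convergence for
the term $f_Rg\rho$, and dominated convergence for the others.
\end{proof}

\section{Global well-posedness}\label{sec:global}

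It suffices to bound $K$ on $[0,T^*)$. Indeed, $u$ is then bounded in
$H^1$ by \eqref{eq:mass}. Sobolev embedding gives
$Z_{[0,T^*)}(u)\le CT^*$, and Proposition~\ref{prop:loc} forces
$T^*=\infty$. If all the $\om_j$ are positive, $K$ also controls
$\|xu\|_{L^2}^2$. From now on, constants may depend on $u_0$ and on the
parameters, but not on time.

\subsection{The cases (1), (2b) and (2d)}

\begin{proposition}[Monotonicity of the truncated energy]\label{prop:trunc}
In the cases {\rm(1)}, {\rm(2b)} and {\rm(2d)}, there are
$R\in[0,\infty]$ and $c\ge0$ such that $E_R+cM$ is non-increasing and
$K\le E_R+cM$. In particular, $K$ is bounded.
\end{proposition}

\begin{proof}
If $\l\ge0$, take $R=\infty$ and $c=0$. If $\l<0$, take a finite $R$ such
that
\begin{equation}\label{eq:R}
\si_1|\l|\rho^{\si_1}\le a\sqrt{2\si_2+1}\,\rho^{\si_2}
\quad\text{for all }\rho>R,
\end{equation}
and $c=|\l|R^{\si_1}$. In case (2b) any large $R$ will do, and in case
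(2d) we take $R=0$.

With these choices, $f_R+c\ge0$. Moreover $Q_R\ge0$, by \eqref{eq:R} and
the inequality
$2\sqrt{2\si_2+1}\,|\xi\cdot\eta|\le(2\si_2+1)|\xi|^2+|\eta|^2$.
Therefore $F_R(\rho)+c\rho\ge0$, which gives $K\le E_R+cM$, and by
\eqref{eq:mass} and \eqref{eq:energy},
\[
\frac d{dt}(E_R+cM)=-\int Q_R-2\int(V+f_R+c)g\rho\le0 .\qedhere
\]
\end{proof}

\begin{remark}
For $\l<0$ we also have $F_R\le0$, so the bound is explicit:
\[
K(t)\le K(0)+|\l|R^{\si_1}M(0).
\]
\end{remark}

\subsection{The cases (2a) and (2c)}

Here the damping need not dominate at high density, and we use the
Hamiltonian itself. Let $p=2+4/d$, and recall the Gagliardo--Nirenberg
inequality
\begin{equation}\label{eq:GN}
\|v\|_{L^p}^p\le C\|v\|_{L^2}^{p-2}\|\nabla v\|_{L^2}^2,\qquad v\in H^1.
\end{equation}
As in \cite{KMS}, we apply a Gagliardo--Nirenberg inequality to
$|u|^{\si_2+1}$. That \eqref{eq:mass} controls the critical norm in case
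(2c) was observed in \cite{Da}.

\begin{proposition}[Energy bound for $\si_1\le2/d$]\label{prop:gronwall}
In the cases {\rm(2a)} and {\rm(2c)}, $K$ is bounded.
\end{proposition}

\begin{proof}
Let $E=E_\infty$ and $w=|u|^{\si_2+1}$. Then $\|w\|_{L^2}^2=P$, and
$Q_\infty\ge c_0|\nabla w|^2$ for some $c_0>0$. In particular $w\in H^1$
for almost every $t$. Since $\rho^{\si_1}\le1+|u|^{p-2}$, identity
\eqref{eq:energy} gives
\[
\dot E\le-c_0\|\nabla w\|_{L^2}^2+2a|\l|\Big(P+\int|u|^{p-2}w^2\Big).
\]
By H\"older's inequality, \eqref{eq:GN} and Young's inequality,
\begin{align*}
\int|u|^{p-2}w^2\le\|u\|_{L^p}^{p-2}\|w\|_{L^p}^2
&\le C\big(\|u\|_{L^p}^pP\big)^{1-2/p}\|\nabla w\|_{L^2}^{4/p}\\
&\le\eps\|\nabla w\|_{L^2}^2+C_\eps\|u\|_{L^p}^pP .
\end{align*}
Also $\|u\|_{L^p}^p\le CK$, by \eqref{eq:GN} and \eqref{eq:mass}. Taking
$\eps$ small, we get $\dot E\le C(1+K)P$. Since $P$ is integrable,
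\begin{equation}\label{eq:gron}
E(t)\le C+C\int_0^tKP\,ds .
\end{equation}
By Gronwall's lemma, it remains to prove \eqref{eq:gron} with $K(t)$ in
place of $E(t)$. Recall that
$K=E+\frac{|\l|}{\si_1+1}\int\rho^{\si_1+1}$.

In case (2a), $\rho^{\si_1+1}\le\eps|u|^p+C_\eps\rho$ for every $\eps>0$.
Hence $K\le E+\frac12K+C$, which is enough.

In case (2c), $\theta_\ell=r_\ell=p$, so
$Z_{[0,T^*)}(u)=2\int_0^{T^*}P\,dt<\infty$. By \eqref{eq:growth} and
\eqref{eq:K}, $K(t)\le CK(s)$ whenever $0\le t-s\le1$. This bounds $K(t)$
for $t\le1$. For $t\ge1$, average in $s$ and use \eqref{eq:gron} and
\eqref{eq:mass}:
\[
K(t)\le C\int_{t-1}^t\Big(E+\frac{|\l|}{\si_1+1}P\Big)ds
\le C+C\int_0^tKP\,ds .\qedhere
\]
\end{proof}

This proves existence, uniqueness and the uniform bounds in all the cases
of Theorem~\ref{theo:main}.

\section{Large time behavior}\label{sec:large}

\subsection{Decay in a trap}

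The following argument is that of \cite[Section~4.1]{ACS}. Set
$\gamma=(d+2)\si_2/2$.

\begin{proposition}[Decay of the mass]
In each case of Theorem~\ref{theo:main}, if all the $\om_j$ are positive,
then $M(t)\le Ct^{-1/\gamma}$ for $t>0$.
\end{proposition}

\begin{proof}
By Section~\ref{sec:global}, $\|xu(t)\|_{L^2}^2\le b$ for some $b>0$ and
all $t\ge0$. Splitting the mass at $|x|=L$ and using H\"older's
inequality on the ball, we find
\[
M\le bL^{-2}+C\big(L^{d\si_2}P\big)^{1/(\si_2+1)}.
\]
As long as $M>0$, the choice $L^2=2b/M$ gives $M^{1+\gamma}\le CP$. By
\eqref{eq:mass}, $\frac d{dt}M^{-\gamma}\ge1/C$, and we integrate. If $M$
vanishes at some time, it remains zero.
\end{proof}

\subsection{Solutions which scatter}

We use Lemma~\ref{lem:fix} with data at infinity. This is the classical
construction of wave operators in $\Sigma$; see \cite[Chapter~7]{Caz}.

\begin{proposition}[Scattering]\label{prop:scatt}
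Let $V=0$, and assume $q_\ell<4\si_\ell+2$ for $\ell=1,2$. For every
$\varphi\in\Sigma$, there are $T>0$ and a solution
$v\in C([T,\infty);\Sigma)$ of the equation in \eqref{eq:nls} such that
$\|v(t)-U(t)\varphi\|_{H^1}\to0$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
Since $d(1/2-1/r_\ell)=2/q_\ell<1$, H\"older's inequality gives
$\Sigma\subset L^{r_\ell'}$. By the dispersive estimate
$\|U(t)\psi\|_{L^{r_\ell}}\le Ct^{-2/q_\ell}\|\psi\|_{L^{r_\ell'}}$, we
may take $m_\ell(t)=Ct^{-2/q_\ell}$. The assumption means that
$2\theta_\ell>q_\ell$, so \eqref{eq:small} holds on $I=[T,\infty)$ for
large $T$. Let $v$ be given by Lemma~\ref{lem:fix} with $t_0=+\infty$.
By Proposition~\ref{prop:str} on $[t,\infty)$ and \eqref{eq:holder},
\[
\big\|\Gamma(t)\big(v(t)-U(t)\varphi\big)\big\|_{L^2}
\le C\sum_\ell Z_{[t,\infty)}(v)^{1-2/q_\ell}\|v\|_{X(I)}\to0 .
\]
As $A_j=\d_j$ when $V=0$, this gives convergence in $H^1$.
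\end{proof}

If $\si_\ell\ge2/d$, then $q_\ell\le2\si_\ell+2$, so the proposition
applies. Take any $\varphi\ne0$, and set $u_0=v(T)$ and
$u_+=U(T)\varphi$. The solution of \eqref{eq:nls} is $u(t)=v(T+t)$, and
$\|u_+\|_{H^1}=\|\varphi\|_{H^1}$ is arbitrary. The proof of
Theorem~\ref{theo:main} is complete.

\begin{remark}[Small powers]\label{rem:long}
If $\si_2\le1/d$, no solution scatters to a non-zero state, for the usual
reason (cf.\ \cite{Ba}). Scattering would give
$\int_{|x|\le Lt}\rho\ge c>0$ for some $L$ and all large $t$. Then
$P(t)\ge c't^{-d\si_2}$ by H\"older's inequality, in contradiction with
\eqref{eq:mass}.
\end{remark}

\appendix

\section{Optimality of the decay exponent}

\begin{proposition}[Slowly decaying solution]
Let $d\ge1$, $\l=0$, $\om_1=\dots=\om_d=1$ and $\si:=\si_2<1/2$. There is
$u_0\in\Sigma$ such that $M(t)=\mathcal O(t^{-\beta})$ fails for every
$\beta>1/\gamma=2/((d+2)\si)$.
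\end{proposition}

\begin{proof}
Let $h_n$ be the normalized Hermite functions on $\R$. By
\cite[Lemma~1.5.2]{Th}, $\|h_n\|_{L^s}\le C_sn^{1/(2s)-1/4}$ for
$1\le s<4$ and $n\ge1$. Set
\[
\phi_n=h_n^{\otimes d},\qquad \psi_n=h_{n-1}\otimes h_n^{\otimes(d-1)},
\qquad u_0=\sum_{n\in\{2,4,8,\dots\}}\frac{\phi_n}{\sqrt n\,\log n}.
\]
Then $H\phi_n=\mu_n\phi_n$ with $\mu_n=d(n+\frac12)$, so $u_0\in\Sigma$.
Moreover $(x_1-\d_1)\psi_n=\sqrt{2n}\,\phi_n$. The coefficient
$c_n(t)=\sqrt{2n}\,e^{i\mu_nt}\langle u(t),\phi_n\rangle$ therefore
satisfies
\[
|\dot c_n|=\big|\langle(x_1+\d_1)N(u),\psi_n\rangle\big|
\le C\int|u|^{2\si}\big(|\nabla u|+|xu|\big)|\psi_n| .
\]
By \eqref{eq:energy} and by H\"older's inequality, respectively,
\begin{gather*}
a\int_0^\infty\!\!\int|u|^{2\si}\big(|\nabla u|^2+|xu|^2\big)\le K(0),\\
\int|u|^{2\si}\psi_n^2\le M^\si\|\psi_n\|_{L^{2/(1-\si)}}^2
\le CM^\si n^{-d\si/2}.
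\end{gather*}
Integrate $\dot c_n$ over $[0,T]$ and use the Cauchy--Schwarz inequality.
For $n=2,4,8,\dots$ and all $T>0$, we obtain
\[
\frac2{(\log n)^2}=|c_n(0)|^2
\le CnM(T)+Cn^{-d\si/2}\int_0^TM^\si dt .
\]
Suppose that $M(t)\le Ct^{-\beta}$ with $\beta>1/\gamma$. Since
$\gamma>\si$, we may assume $\beta<1/\si$. For $T=n^\gamma$, the
right-hand side is at most
$Cn^{1-\beta\gamma}+Cn^{\si(1-\beta\gamma)}$. Both exponents are
negative, which is a contradiction as $n\to\infty$.
\end{proof}

Taking $\beta=2/\gamma$ shows that \eqref{eq:decay} fails if the square
is omitted.

\end{document}
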